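\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\Conn}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{convention}[lemma]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Bifurcations of a generic unfolding of a parabolic point]{The bifurcation diagram of a generic $1$-parameter unfolding of a parabolic point: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ch\'eritat and Rousseau determined the bifurcation diagram, on a small disk, of a generic $1$-parameter unfolding of a holomorphic vector field $\dot z=z^{k+1}+o(z^{k+1})$. Structural stability fails exactly along $4k^2$ real analytic arcs, on each of which a trajectory is tangent to the boundary circle at both ends. We give a short self-contained proof of this theorem, and of their description of the cusps of parameters for which trajectories cross the disk. Instead of a model of the whole translation surface, we use one explicit homoclinic loop of $\dot z=z^{k+1}-\eps$ for each pair of an entry arc and an exit arc. Depending on $\arg\eps$, the loop is either a barrier between the two arcs or the axis of a channel joining them.
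\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\dot z=\omega_0(z)$ be a holomorphic vector field with a zero of multiplicity $k+1\geq2$ at the origin, that is, a \emph{parabolic point} of codimension $k$. A holomorphic $1$-parameter unfolding $\omega_\eps$ is \emph{generic} if $\partial\omega_\eps/\partial\eps\neq0$ at $(z,\eps)=(0,0)$. After linear changes of $z$ and of $\eps$ it reads
\begin{equation}\label{eq:family}
\dot z=\omega_\eps(z)=z^{k+1}-\eps+O(z^{k+2},\eps z,\eps^2).
\end{equation}
For which small $\eps$ does the real-time phase portrait on a small disk $B(0,r)$ change its topological type?

The answer is the main theorem of Ch\'eritat and Rousseau in \cite{CR}. There are $2k$ points of $\partial B(0,r)$ where the vector field is tangent to this circle. A bifurcation occurs exactly when a trajectory runs from one of them to one of them. Each of the $4k^2$ ordered pairs is realized along one real analytic arc issuing from $\eps=0$ in an explicit direction.

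The proof in \cite{CR} is global. The time coordinate of $\dot z=z^{k+1}-\eps$ is shown to map a slit plane onto a star shaped domain, which classifies the homoclinic loops. A similar model is then built for $\omega_\eps$. This requires periodic domains, their disjointness, the position of their contacts with the circle, and the injectivity of the time coordinate on a slit disk. Finally, the tangency points are assigned to the boundary arcs of the model, with special cases when they are near a slit. Klime\v s and Rousseau \cite{KR} and Rousseau \cite{R1} treat $2$-parameter families by the same method.

The proof below omits all of these steps. It deals with one entry arc and one exit arc at a time, and it finds the trajectories between them while staying away from the singular points.

In Section~\ref{sec:ideal} we write down a homoclinic loop of $\dot z=z^{k+1}-\eps$ with prescribed directions at infinity. It exists because the solution of $E'=1+E^{k+1}$, $E(0)=0$, has nonnegative Taylor coefficients. We never need to know whether there are other loops.

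In Section~\ref{sec:generic} we rotate and rescale this loop to match $\eps$. If the rotation is not small, the loop is transverse to $\omega_\eps$ and blocks the way from the entry arc to the exit arc. If it is small, the trajectories from both arcs follow the loop up to a common transversal, and one real equation decides whether they meet.

In Section~\ref{sec:bif} we state the theorems, solve this equation, and identify the double tangencies with the bifurcations. Two small corrections to the statements of \cite{CR} are explained in Remark~\ref{rem:corr}. We do not revisit the other topics of \cite{CR}, such as the analytic classification or the generic disjointness of the arcs.

Several ideas are borrowed. The chord used in Section~\ref{sec:ideal} joins two vertices of the period-gon of \cite{CR}. The bifurcation equation, and its solution by residues and the implicit function theorem, are also those of \cite{CR}; what changes is the proof that this equation is necessary and sufficient. Trajectories of rotated vector fields have served as curves without contact since Duff \cite{Duff}; see \cite{KR,R2} for uses in the present setting. That the absence of double tangencies implies stability is in line with the general theory of \cite{PP,Pe}. We prove it directly by the path method \cite{Mo}, with bump functions that are constant along trajectories, as in \cite{Ka}.

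\section{A homoclinic loop of the polynomial vector field \texorpdfstring{$\dot z=z^{k+1}-\eps$}{}}\label{sec:ideal}

Throughout the paper,
\[
n=k+1,\qquad P_\eps(z)=z^n-\eps,\qquad \xi=e^{2\pi i/n},\qquad c=\int_0^\infty\frac{dX}{1+X^n}.
\]
We fix the two small angles $\sigma=\pi/(4n)$ and $\eta=\sigma/(3k)$. All $k$-th roots are principal.

\begin{lemma}\label{lem:E}
The solution of $E'=1+E^n$, $E(0)=0$, is holomorphic on the disk $|t|<c$ and satisfies $E(\xi t)=\xi E(t)$. There is a holomorphic germ $\lambda(w)=w+O(w^2)$ such that, for $t$ in this disk and close to $c$,
\[
1/E(t)=\lambda\big((k(c-t))^{1/k}\big).
\]
\end{lemma}

\begin{proof}
By induction, the Taylor coefficients of $E$ are nonnegative. Pringsheim's theorem \cite[\S7.21]{Ti} says that such a series, if its radius of convergence $R$ is finite, is singular at $t=R$. But $E$ continues analytically along $[0,c)$, as the inverse of $x\mapsto\int_0^x dX/(1+X^n)$. Hence $R\geq c$. The symmetry follows from uniqueness of solutions. For $t\in(0,c)$,
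\[
k(c-t)=k\int_{E(t)}^\infty\frac{dX}{1+X^n}=\int_0^{1/E(t)}\frac{kY^{k-1}\,dY}{1+Y^n}.
\]
As a function of $1/E(t)$, the right hand side is the $k$-th power of a germ tangent to the identity. Let $\lambda$ be the inverse of that germ. The formula then holds for real $t$, and for complex $t$ by analytic continuation.
\end{proof}

The \emph{attracting directions} are the odd multiples $a$ of $\pi/k$, and the \emph{repelling directions} are the even multiples $b$, modulo $2\pi$.

\begin{convention}\label{conv:ab}
For each of the $k^2$ pairs $(a,b)$ we choose real representatives with $a<b<a+2\pi$, so that $b-a=(2p-1)\pi/k$ with $1\leq p\leq k$. We set
\[
\theta_{a,b}=\frac{a+b}2-\frac\pi2,\qquad \ell=2c\sin\frac{p\pi}n,
\]
and we denote by $Q$ the rhombus with its two tips removed,
\[
Q=\{u\in\CC\setminus\{0,\ell\} : |\arg u|\leq\sigma,\ |\arg(\ell-u)|\leq\sigma\}.
\]
\end{convention}

\begin{proposition}\label{prop:L}
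The equation $L'=L^n-e^{i\theta_{a,b}}$ has a holomorphic solution on a neighborhood of $Q$ with the following properties.
\begin{enumerate}
\item\label{item:ends} There are holomorphic germs $\lambda_0,\lambda_1$ of the form $w+O(w^2)$ such that, near $0$ and near $\ell$ respectively,
\[
e^{ia}/L(u)=\lambda_0\big((ku)^{1/k}\big),\qquad e^{ib}/L(u)=\lambda_1\big((k(\ell-u))^{1/k}\big).
\]
\item\label{item:kappa} There is $\kappa>0$ such that $|L^n-e^{i\theta_{a,b}}|\geq\kappa(1+|L|^n)$ on $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta=\pi/2-p\pi/n$. The isometry
\[
t(u)=c-e^{-i\beta}u=\xi^p\big(c-e^{i\beta}(\ell-u)\big)
\]
maps $[0,\ell]$ to the chord from $c$ to $c\xi^p$. This chord meets the circle $|t|=c$ at the angle $\pi/2-|\beta|\geq\pi/n>2\sigma$, so $t(Q)$ lies in the open disk. Put
\[
L(u)=e^{i(a-\beta/k)}E(t(u)).
\]
Since $e^{ika}=-1$ we get $L'=L^n-e^{i(a-n\beta/k)}$, and $a-n\beta/k=\theta_{a,b}$. Property~\eqref{item:ends} follows from Lemma~\ref{lem:E}, the two expressions of $t(u)$, and the identity $b=a+2\pi p/n-2\beta/k$.

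A nonconstant solution never takes an equilibrium value. So the continuous function $|L^n-e^{i\theta_{a,b}}|/(1+|L|^n)$ is positive on $Q$. It tends to $1$ at the two tips, which gives~\eqref{item:kappa}.
\end{proof}

The trajectory $\Gamma=L((0,\ell))$ comes from infinity in the direction $a$ and returns there in the direction $b$. It is a simple curve, so it divides $\CC$ into a right side and a left side. Points of large modulus are on the right if their argument lies in a given compact subset of $(a,b)$. They are on the left if it lies in a given compact subset of $(b-2\pi,a)$.

\section{Boundary connections of a generic unfolding}\label{sec:generic}

We now consider the family \eqref{eq:family} on $B=B(0,r)$, for $|\eps|<\rho$. All statements from here on hold provided that $r$ is small enough, and that $\rho$ is small enough in terms of $r$. A \emph{boundary connection} from $x$ to $y$ is a trajectory in the open disk $B$ that starts at $x\in\partial B$ and ends at $y\in\partial B$. We allow $x=y$.

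\subsection{Near the boundary circle}

The \emph{intermediate directions} are the $2k$ odd multiples of $\pi/(2k)$. Write $a^\pm=a\pm\pi/(2k)$ and $b^\pm=b\pm\pi/(2k)$. Each intermediate direction has exactly one expression of the form $a^\pm$, and exactly one of the form $b^\pm$.

\begin{lemma}\label{lem:boundary}
There is $q\in(0,\frac12)$, depending only on $k$, such that the following holds.
\begin{enumerate}
\item\label{item:T} The normal component of $\omega_\eps$ along $\partial B$ has exactly $2k$ zeros, the \emph{tangency points} $T_\phi(\eps)$, one near each intermediate direction $\phi$. They are simple and depend real analytically on $\eps$. The field points inwards in the interior of the closed arc $A_a$ running anticlockwise from $T_{a^-}$ to $T_{a^+}$. It points outwards in the interior of the closed arc $R_b$ from $T_{b^-}$ to $T_{b^+}$.
\item\label{item:max} In the annulus $qr\leq|z|\leq r$, every critical point of $|z|$ along a trajectory is a nondegenerate maximum. In particular, the trajectory through $T_\phi$ touches $\partial B$ from the inside.
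\item\label{item:funnel} Each $x\in A_a$ flows to a point $x'$ with
\[
|x'|<r/2,\qquad|\arg x'-a|<\eta/2,
\]
with $|z|$ strictly decreasing on the way, and without leaving the sector $\{|z|>qr,\ |\arg z-a|<\pi/k\}$. In negative time, each $y\in R_b$ flows in the same manner to a point $y'$, with $b$ in place of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first $\dot Z=Z^n$. The substitution $Z=e^{ia}W^{-1/k}$ turns it into $\dot W=k$, and turns the arc of the unit circle from $a^-$ to $a^+$ into $\{|W|=1,\ \Re W\geq0\}$. So the trajectories from this arc keep $|\arg Z-a|\leq\pi/(2k)$, and at some common time they all satisfy $|Z|<1/2$ and $|\arg Z-a|<\eta/2$. Choose $q$ so that $|Z|>q$ up to that time. The repelling directions are symmetric.

In the coordinate $Z=z/r$, after rescaling time, our field is $r^{-n}\omega_\eps(rZ)$. On $|Z|\leq2$ it is as close to $Z^n$ as we wish. The implicit function theorem gives~\eqref{item:T}.

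Let $g=\omega_\eps/z$. On the annulus, $g\neq0$ and $zg'/g$ is close to $k$. Along a trajectory we have $\frac d{dt}\log|z|=\Re g$. Where this vanishes, $g^2=-|g|^2$, and so
\[
\frac{d^2}{dt^2}\log|z|=\Re(zgg')=-|g|^2\,\Re\frac{zg'}g<0 .
\]
This proves~\eqref{item:max}. In~\eqref{item:funnel}, the monotonicity of $|z|$ follows from~\eqref{item:max}, and the rest from the first paragraph by continuous dependence of solutions.
\end{proof}

\subsection{The loop as a barrier}

Fix a pair $(a,b)$. Every $\eps\neq0$ can be written as
\begin{equation}\label{eq:delta}
\eps=e^{i\theta_{a,b}}\delta^n,\qquad\delta=se^{i\alpha},\qquad s>0,\quad|\alpha|\leq\pi/n .
\end{equation}
We pull back $\omega_\eps$ by the map $z=\delta L(u)$, $u\in Q$, whose injectivity we do not need. Since $dz/du=\delta^{-k}P_\eps(z)$, the result is
\[
\dot u=\delta^k\,\omega_\eps(z)/P_\eps(z).
\]
On $\delta L(Q)$ we have $|P_\eps(z)|\geq\kappa(|z|^n+|\eps|)$ by Proposition~\ref{prop:L}. On $\overline B$, for $\rho\leq r$, \eqref{eq:family} gives $|\omega_\eps(z)-P_\eps(z)|\leq Cr(|z|^n+|\eps|)$ with $C$ independent of $r$. Hence $\omega_\eps/P_\eps=1+O(r)$ on $\delta L(Q)\cap\overline B$, and for $r$ small
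\begin{equation}\label{eq:slope}
|\dot u|\geq s^k/2\quad\text{and}\quad|\arg\dot u-k\alpha|<k\eta\qquad\text{whenever }u\in Q,\ \delta L(u)\in\overline B .
\end{equation}

\begin{proposition}\label{prop:barrier}
If $\eta\leq|\alpha|\leq\pi/n$, there is no boundary connection from $A_a$ to $R_b$.
\end{proposition}

\begin{proof}
Suppose $\alpha>0$; for $\alpha<0$, exchange left and right. Since $k\eta\leq k\alpha<\pi-k\eta$, \eqref{eq:slope} gives $\Im\dot u>0$. So in $\overline B$ the trajectories can cross $\delta\Gamma$ only from right to left.

A connection from $x\in A_a$ to $y\in R_b$ passes through the points $x'$ and $y'$ of Lemma~\ref{lem:boundary}. It does so in this order, because $|z|$ decreases until $x'$ and increases after $y'$. The points $x'/\delta$ and $y'/\delta$ have modulus at least $qr/s$, which is large. Their arguments are smaller than $a$ and $b$ respectively, by an amount between $\eta/2$ and $\pi/n+\eta/2<\pi/k$. Hence $x'$ is on the left of $\delta\Gamma$ and $y'$ is on the right, a contradiction.
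\end{proof}

\subsection{The loop as a channel}

For $x\in A_a$ and $y\in R_b$, take $\arg x$ within $\pi/k$ of $a$, and $\arg y$ within $\pi/k$ of $b$. We write $\int_x^y$ for the integral along $z=re^{i\psi}$, with $\psi$ running from $\arg x$ to $\arg y$.

\begin{proposition}\label{prop:channel}
There is a holomorphic germ $h$ with $h(0)=\ell$ such that, for $|\alpha|\leq\eta$, there is a boundary connection from $x\in A_a$ to $y\in R_b$ if and only if
\begin{equation}\label{eq:H}
H(x,y):=\Im\left(\frac{h(\delta)}{\delta^k}+\int_x^y\frac{dz}{\omega_\eps(z)}\right)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Sigma=Q\cap\{\Re u=\ell/2\}$ be the short diagonal of the rhombus. Estimate \eqref{eq:slope} now gives $|\arg\dot u|<2k\eta<\sigma$.

\medskip\noindent{\bf Both trajectories reach $\Sigma$.}
Below, $o(1)$ refers to $s\to0$ with $r$ fixed, uniformly in $x$ and $\alpha$. Define $u_0$ by $(ku_0)^{1/k}=\lambda_0^{-1}(\delta e^{ia}/x')$. Then $u_0=o(1)$, and
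\[
|\arg u_0|\leq\tfrac32k\eta+o(1)<\sigma,\qquad k|u_0|\geq(2s/r)^k(1+o(1)).
\]
So $u_0\in Q$, and $\delta L(u_0)=x'$ by Proposition~\ref{prop:L}. By the same proposition, a point $u$ in the left half of $Q$ with $|\delta L(u)|\geq r$ satisfies $k|u|\leq(s/r)^k(1+o(1))$. Thus $\delta L$ maps the region
\[
\{u : |\arg u|\leq\sigma,\ |u|\geq|u_0|,\ \Re u\leq\ell/2\}
\]
into $B$. Since $|\arg\dot u|<\sigma<\pi/4$, the solution starting at $u_0$ keeps $|\arg u|<\sigma$, and $|u|$ increases along it. It therefore stays in this region until it reaches $\Sigma$, at some point $u_x$. Symmetrically, the backward trajectory of $y$ stays in $B$ until it reaches a point $\delta L(u_y)$ with $u_y\in\Sigma$.

\medskip\noindent{\bf There is a connection if and only if $u_x=u_y$.}
The condition is clearly sufficient. Conversely, a connection $\gamma$ from $x$ to $y$ separates $B$ into a right and a left side, also when $x=y$. The path $\delta L|_\Sigma$ lies in $B$ and crosses all trajectories transversally in the same sense. So it meets $\gamma$ for at most one value of $u$, and $u_x=u_y$.

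\medskip\noindent{\bf The equation.}
Let $\Lambda$ be the path that follows the flow from $x$ to $\delta L(u_x)$, then $\delta L|_\Sigma$ to $\delta L(u_y)$, then the flow to $y$. The form $dz/\omega_\eps$ is real along trajectories, and its imaginary part does not vanish along $\delta L|_\Sigma$. Hence $u_x=u_y$ if and only if $\Im\int_\Lambda dz/\omega_\eps=0$.

The function $\Omega_\delta(Z)=\delta^{-n}\omega_\eps(\delta Z)$ is holomorphic in $(\delta,Z)$, with $\Omega_0(Z)=Z^n-e^{i\theta_{a,b}}$. So the roots of $\Omega_0$ continue to simple roots $Z_j(\delta)$, holomorphic in $\delta$. By Rouch\'e's theorem, the $n$ points $z_j=\delta Z_j(\delta)$ are all the zeros of $\omega_\eps$ in $\overline B$. They lie in $|z|<qr$ and, by \eqref{eq:slope}, outside $\delta L(Q)$. The set $J$ of indices for which $Z_j(\delta)$ is on the right of $\Gamma$ is independent of the small number $\delta$.

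The two ends of $\Lambda$ lie in the sectors of Lemma~\ref{lem:boundary}, and its middle part is the image of a path in the convex set $Q$. So, in $\CC$ minus the $z_j$, the path $\Lambda$ is homotopic to $\delta\Gamma\cap\overline B$, joined to $x$ and $y$ by arcs of $\partial B$ within these sectors. The residue theorem gives
\[
\int_\Lambda\frac{dz}{\omega_\eps}-\int_x^y\frac{dz}{\omega_\eps}=-\sum_{j\in J}\frac{2\pi i}{\omega_\eps'(z_j)}=\frac{h(\delta)}{\delta^k},
\qquad\text{where}\quad h(\delta)=-\sum_{j\in J}\frac{2\pi i}{\Omega_\delta'(Z_j(\delta))}.
\]
Applied to the right side of $\Gamma$, it also gives $h(0)=\int_\Gamma dZ/\Omega_0=\ell$.
\end{proof}

\section{Bifurcation diagram}\label{sec:bif}

\begin{definition}
All the following sets are subsets of $\{0<|\eps|<\rho\}$.
\begin{itemize}
\item $\Conn_{a,b}$ is the set of parameters with a boundary connection from $A_a$ to $R_b$.
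\item For intermediate directions $\phi$ and $\phi'$, $\DT_{\phi,\phi'}$ is the set of parameters with a boundary connection from $T_\phi$ to $T_{\phi'}$. The union $\DT$ of these $4k^2$ sets is the \emph{double tangency locus}.
\item Two vector fields are \emph{equivalent} if a homeomorphism of $B$ maps the oriented trajectories of one onto those of the other. The \emph{bifurcation locus} is the set of $\eps_0$ that are limits of parameters $\eps$ for which $\omega_\eps$ is not equivalent to $\omega_{\eps_0}$.
\end{itemize}
\end{definition}

\subsection{Statements}

These are the two theorems of \cite[\S5.1]{CR}.

\begin{theorem}\label{thm:bif}
For the family \eqref{eq:family}, with $r$ and then $\rho$ small enough, the following holds.
\begin{enumerate}
\item\label{item:locus} The bifurcation locus is $\DT$. Near a parameter $\eps_0\neq0$ outside $\DT$, the equivalences can be chosen to be homeomorphisms of $\overline B$, continuous in $\eps$ and equal to the identity at $\eps_0$.
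\item\label{item:arcs} Let $a$ be the attracting direction nearest to $\phi$, and $b$ the repelling direction nearest to $\phi'$. Then $\DT_{\phi,\phi'}$ is the curve
\[
\arg\eps=\theta_{a,b}+f_{\phi,\phi'}(s),\qquad s=|\eps|^{1/(k+1)},
\]
where $f_{\phi,\phi'}$ is real analytic on $[0,\rho^{1/(k+1)}]$ and $f_{\phi,\phi'}(0)=0$. In particular it is a real analytic arc joining $0$ to the circle $|\eps|=\rho$, with a half-tangent of direction $\theta_{a,b}$ at $0$.
\item\label{item:dirs} For $k\geq2$, the directions $\theta_{a,b}$ are exactly the $2k$ angles $\frac\pi2+\frac\pi{2k}+\frac{j\pi}k$, $0\leq j<2k$. For $k=1$, the only direction is $\pi$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:conn}
Under the same hypotheses, for each pair $(a,b)$:
\begin{enumerate}
\item $\Conn_{a,b}$ is the cusp $f_{a^-,b^-}(s)\leq\arg\eps-\theta_{a,b}\leq f_{a^+,b^+}(s)$. It is thus closed in the punctured disk, asymptotic to the direction $\theta_{a,b}$, and bounded by $\DT_{a^-,b^-}$ and $\DT_{a^+,b^+}$.
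\item The curves $\DT_{a^-,b^+}$ and $\DT_{a^+,b^-}$ lie in its interior.
\item Its angular width is asymptotic to a positive constant times $|\eps|^{k/(k+1)}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:corr}
The statements in \cite{CR} have $\frac{a+b}2+\frac\pi2$ in place of $\theta_{a,b}$, and make no exception for $k=1$ in \eqref{item:dirs}. The field $\dot z=z^2-\eps$ shows that both changes are needed: here $(a,b)=(\pi,2\pi)$, and the real axis is a homoclinic loop for $\eps<0$ but not for $\eps>0$. Our sign agrees with the example drawn in \cite{CR}, where $k=2$ and $\Conn_{\pi/2,\pi}$ has direction $\pi/4$.
\end{remark}

\subsection{Proofs}

\subsubsection{The curves and the cusps}

\begin{proof}[Proof of Theorem~\ref{thm:bif}\,\eqref{item:arcs} and \eqref{item:dirs}]
Write $\eps$ as in \eqref{eq:delta}. By Propositions~\ref{prop:barrier} and~\ref{prop:channel}, $\eps\in\DT_{\phi,\phi'}$ if and only if $|\alpha|\leq\eta$ and the function
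\[
F_{\phi,\phi'}(s,\alpha):=s^kH(T_\phi,T_{\phi'})=\Im\big(e^{-ik\alpha}h(se^{i\alpha})\big)+s^k\,\Im\int_{T_\phi(\eps)}^{T_{\phi'}(\eps)}\frac{dz}{\omega_\eps}
\]
vanishes. The last integral is real analytic in $\eps$ near $0$. So $F_{\phi,\phi'}$ is real analytic across $s=0$, where it equals $-\ell\sin k\alpha$. For small $s$ it therefore changes sign on $[-\eta,\eta]$ and has a negative $\alpha$-derivative there. By the implicit function theorem its unique zero $\alpha_{\phi,\phi'}(s)$ is real analytic, and $\alpha_{\phi,\phi'}(0)=0$. Take $f_{\phi,\phi'}=n\alpha_{\phi,\phi'}$.

If $a=(2m+1)\pi/k$, then $\frac{a+b}2=(4m+2p+1)\frac\pi{2k}$. For $k\geq2$, the values $p=1,2$ already give all the odd multiples of $\pi/(2k)$, and this set is invariant under adding $\pi$. For $k=1$ the only pair is $(\pi,2\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Along $z=re^{i\psi}$ we have $\Im(dz/\omega_\eps)=\Re(z/\omega_\eps)\,d\psi$. The coefficient is negative inside $A_a$ and positive inside $R_b$. So $H(x,y)$ is strictly increasing in both $\arg x$ and $\arg y$. It follows that $\eps\in\Conn_{a,b}$ if and only if $|\alpha|\leq\eta$ and
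\[
F_{a^-,b^-}\leq0\leq F_{a^+,b^+}.
\]
It also follows that, for $s>0$, $F_{a^-,b^+}$ and $F_{a^+,b^-}$ lie strictly between these two functions. As all four decrease in $\alpha$, the first two claims follow.

Finally $F_{a^+,b^+}-F_{a^-,b^-}\sim\Delta s^k$, where $\Delta>0$ is the integral of $|\Im(dz/\omega_0)|$ over $A_a\cup R_b$ at $\eps=0$. The $\alpha$-derivatives equal $-k\ell$ at $(0,0)$, so the mean value theorem gives $f_{a^+,b^+}-f_{a^-,b^-}\sim\frac{n\Delta}{k\ell}s^k$.
\end{proof}

\subsubsection{Structural stability}

It remains to prove Theorem~\ref{thm:bif}\,\eqref{item:locus}. Let $\Phi^t_\eps$ be the flow of $\omega_\eps$.

\begin{lemma}\label{lem:noper}
If $\eps\neq0$ and $\eps\notin\DT$, then $\overline B$ contains no periodic trajectory, and every singular point is a sink or a source.
\end{lemma}

\begin{proof}
A periodic trajectory in $\overline B$ that meets $\partial B$ gives a double tangency. Suppose there is one in $B$, of period $\tau$. Consider the open set of points that stay in $B$ during the time $[0,\tau]$, and its component $V$ containing this trajectory. By the identity theorem, $\Phi_\eps^\tau$ is the identity on $V$. A point of $\partial V$ then has a periodic trajectory in $\overline B$ that meets $\partial B$, which we have excluded.

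The singular points are simple. If one of them had a purely imaginary eigenvalue $\nu$, it would be surrounded by periodic trajectories, because the local coordinate $\zeta=\exp(\nu\int dz/\omega_\eps)$ satisfies $\dot\zeta=\nu\zeta$.
\end{proof}

\begin{proof}[Proof of stability outside $\DT$]
Let $\eps_0\neq0$ be outside $\DT$, and let $\eps$ be close to $\eps_0$. Remove from $\overline B$ small open disks centered at the singular points of $\omega_{\eps_0}$, on whose closures $\Re\omega_\eps'$ does not vanish. The flow is transverse to their boundaries and uniformly contracting in each of them, in positive or in negative time. Let $M$ be the compact surface that remains.

\medskip\noindent{\bf A partition of unity by first integrals.}
By Lemma~\ref{lem:noper} and the Poincar\'e--Bendixson theorem, the $\omega_{\eps_0}$-trajectory of any point of $M$ leaves $M$ in both time directions. Up to these exits it is a compact arc $\gamma$, which contains at most one tangency point since $\eps_0\notin\DT$. Prolong $\gamma$ slightly and thicken it to a thin flow box $U$ whose two ends are outside $M$, and whose closure contains no other tangency point. On $U$ set
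\[
G(z,\eps)=\Im\int_{z_*}^z\frac{dz}{\omega_\eps},
\]
where $z_*=T_\phi(\eps)$ if $T_\phi(\eps_0)\in\gamma$, and $z_*$ is any fixed point of $\gamma$ otherwise. Compose $G$ with a nonnegative bump function that is positive at $0$ and has small support, and extend by zero. This gives a smooth function of $(z,\eps)$, $z\in M$, which is constant along the trajectories in $M$ and positive on $\gamma$. By compactness, finitely many such functions have a positive sum. Dividing by it, we get a partition of unity $\chi_j$ which is constant along trajectories and subordinate to boxes $U_j$, with functions $G_j$.

\medskip\noindent{\bf The isotopy on $M$.}
Let $D$ be $\partial/\partial\Re\eps$ or $\partial/\partial\Im\eps$, and put $w=-\sum_j\chi_j\,DG_j$. This function vanishes at the tangency points. Indeed, if $T_\phi(\eps)\in U_j$ then $G_j(T_\phi(\eps),\eps)\equiv0$. The velocity $DT_\phi$ is tangent to $\partial B$, hence to the level curve of $G_j$, so differentiation gives $DG_j=0$ at $T_\phi(\eps)$.

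The normal component of $\omega_\eps$ along $\partial M$ vanishes only at the tangency points, and simply. So there is a smooth real function $v(z,\eps)$ on $\partial M$ such that $(v+iw)\omega_\eps$ is tangent to $\partial M$. Extend $v$ smoothly to $M$, and consider in $(z,\eps)$-space the real vector field
\[
Y=D+(v+iw)\,\omega_\eps .
\]
On a box $U_m$ we have
\[
YG_m=DG_m+w=\sum_j\chi_j\,D(G_m-G_j).
\]
Each $G_m-G_j$ is locally independent of $z$, so $YG_m$ is locally a function of $(G_m,\eps)$. Hence the flow of $Y$ permutes the level curves of $(G_m,\eps)$, which are the trajectories. Composing the flows for the two choices of $D$, we get diffeomorphisms $\Psi_\eps$ of $M$, smooth in $\eps$, with $\Psi_{\eps_0}=\mathrm{id}$, that map the oriented trajectories of $\omega_{\eps_0}$ to those of $\omega_\eps$.

\medskip\noindent{\bf The small disks.}
For $z$ on the boundary of a removed disk, set $\Psi_\eps(\Phi^t_{\eps_0}(z))=\Phi^t_\eps(\Psi_\eps(z))$, with $t\geq0$ for a sink and $t\leq0$ for a source. Send the singular point to the singular point. By uniform contraction, this extends $\Psi_\eps$ to a homeomorphism of $\overline B$ that is continuous in $\eps$.
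\end{proof}

\begin{proof}[Proof of instability on $\DT$]
We need a property of double tangencies that can be seen in the open disk. Call a nonsingular point $z\in B$ \emph{forward grazing} if there is a sequence of compact trajectory segments in $B$ whose initial points tend to $z$, whose final points converge in $B$, and whose union is not relatively compact in $B$. Define \emph{backward grazing} by reversing time. Equivalences preserve both properties.

If the trajectory of $z$ ends at a tangency point, then $z$ is forward grazing: by Lemma~\ref{lem:boundary}\,\eqref{item:max}, the trajectories that pass just inside that point return into the disk. So for $\eps\in\DT$ some point is grazing in both directions.

Now let $\eps\notin\DT$. By Lemma~\ref{lem:noper} and the Poincar\'e--Bendixson theorem, a nonsingular trajectory that does not end at a tangency point either tends to a sink or crosses $\partial B$ transversally. In the first case the nearby forward trajectories stay in a compact subset of $B$. In the second they leave $B$ at nearly the same time, so segments whose final points converge in $B$ stay in a compact subset. In neither case is the initial point forward grazing. The same holds in negative time, so no point is grazing in both directions.

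Thus a field with parameter in $\DT$ is never equivalent to one with a nonzero parameter outside $\DT$. By Theorem~\ref{thm:bif}\,\eqref{item:arcs}, $\DT$ has empty interior, so all its points are bifurcation parameters.
\end{proof}

\begin{remark}
The two kinds of phase portraits described in \cite{CR} can also be read off. For $\eps\in\Conn_{a,b}$, a connection separates the $z_j$ with $j\in J$ from the others. Both groups are nonempty, since $h(0)\neq0$ while the residues of $1/\Omega_0$ add up to zero. If $\eps\neq0$ is in no $\Conn_{a,b}$, every trajectory tends to a singular point in at least one time direction. The open basins of the sinks and sources then cover the connected set $B$, so any two singular points are joined by a chain of trajectories.
\end{remark}

\end{document}
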